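\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\bi}{\boldsymbol i}
\newcommand{\bV}{\boldsymbol V}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\head}[1]{\smallskip\noindent\textbf{\textit{#1}}}

\begin{document}

\title[Failure of lower semicontinuity for self-affine sets]{The Hausdorff dimension of self-affine sets is not lower semicontinuous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
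We show that arbitrarily small perturbations of an affine iterated function system can lower the Hausdorff dimension of its attractor by a definite amount. We construct a segment of strongly separated diagonal systems in $\R^3$, with fixed linear parts, along which the dimension exceeds some threshold by a fixed amount for almost every parameter, and stays below this threshold for every rational or Liouville parameter. Expanding repellers in $\R^3$ and horseshoes in $\R^4$ inherit this behaviour. In higher dimensions the ratio between the two values can be arbitrarily large. Among diagonal systems, three is the least ambient dimension in which lower semicontinuity fails. The upper bounds come from coverings adapted to localized digit frequencies, and the lower bounds from inhomogeneous Bernoulli measures.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix an integer $d\ge1$ and a finite alphabet $\I$. Consider an affine iterated function system (IFS) $\Phi=\{f_i\}_{i\in\I}$ on $\R^d$, that is a family of invertible contractions $f_i(x)=A_ix+v_i$. Its attractor $K_\Phi$ is the only non-empty compact set with $K_\Phi=\bigcup_{i}f_i(K_\Phi)$ \cite{Hut}. It is the image of $\Sigma=\I^{\mathbb N^+}$ under the coding map
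$$
\pi(\bi)=\lim_{n\to+\infty}f_{i_1}\circ\cdots\circ f_{i_n}(0).
$$
We call $\Phi$ \textit{diagonal} if all the $A_i$ are diagonal, and \textit{strongly separated} if the sets $f_i(K_\Phi)$ are pairwise disjoint. The set $K_\Phi$ moves continuously with the coefficients of $\Phi$, but its Hausdorff dimension does not. This paper is about the one-sided property
\begin{equation}\label{lsc}
\liminf_{\Psi\to\Phi}\dim_HK_\Psi\ge\dim_HK_\Phi .
\end{equation}

There is much evidence for \eqref{lsc}. Jonker and Veerman \cite{JV} proved it under a restriction on non-conformality which covers self-similar systems. In the affine case $\dim_HK_\Phi$ is at most the minimum of $d$ and the affinity dimension. This bound is attained for almost all translations when $\|A_i\|<1/2$ (Falconer \cite{Fal88}, Solomyak \cite{Sol}), and it is continuous (Feng and Shmerkin \cite{FS}). The classical discontinuities occur at exceptional systems whose dimension is \textit{smaller} than that of their neighbours. The same is true of the discontinuities found for horseshoes by Pollicott and Weiss \cite{PW} and by Bonatti, D\'iaz and Viana \cite{BDV}.

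The most general positive result is due to Feng \cite[Theorem 1.8]{Feng}: if the linear parts and an ergodic shift-invariant measure $\nu$ on $\Sigma$ are fixed, then $\dim_H(\pi_*\nu)$ is a lower semicontinuous function of the translations. So \eqref{lsc} holds for perturbations of the translations whenever $\dim_HK_\Phi$ equals the \textit{dynamical dimension}, the supremum of $\dim_H(\pi_*\nu)$ over ergodic $\nu$. This applies to the classical carpets and to Sierpi\'nski sponges \cite{McM,GL,Bar,KP}, and to the irreducible systems for which the affinity dimension has been approached by dimensions of invariant measures (see \cite{BHR,MS} and, for arbitrary $d$, \cite{LPZ}). Das and Simmons \cite{DS} found Bara\'nski sponges in $\R^3$ whose Hausdorff dimension exceeds their dynamical dimension, but they also proved that $\dim_H$ is continuous on the space of Bara\'nski systems.

Recently Banaji \cite{Ban} constructed a self-affine set in $\R^3$ whose box dimension does not exist, by using translations $a+tb$ with $a,b$ integers and $t$ a Liouville number. His estimates imply that the upper box dimension $\overline{\dim}_B$ is not lower semicontinuous. The excess he detects lives on a sparse sequence of scales, whereas a lower bound for $\dim_H$ involves all small scales. To our knowledge the validity of \eqref{lsc} has remained open, even for strongly separated diagonal systems.

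We show that \eqref{lsc} is false in general, and that on the space of diagonal systems it holds if and only if $d\le2$. Our main tool is the pairing of localized digit frequencies with inhomogeneous Bernoulli measures, which Barral and Brunet \cite{BB} used to obtain variational principles for self-affine sponges and for percolation on them.

\subsection{The planar case} We begin with the positive statement. It needs no separation condition, and it contains the case $d=1$.

\begin{theorem}\label{thmplane}
The function $\Phi\mapsto\dim_HK_\Phi$ is lower semicontinuous on the set of diagonal IFSs of $\R^2$ indexed by $\I$.
\end{theorem}

\subsection{The higher dimensional case} The following theorem is our main result.

\begin{theorem}\label{thmmain}
There exist $\epsilon_0>0$, a finite set $\I$, vectors $v_i,v_i'\in\R^3$ and matrices $A_i=\mathrm{diag}(a_{i,1},a_{i,2},a_{i,3})$ with $1>a_{i,1}>a_{i,2}>a_{i,3}>0$, such that the systems $\Phi_t=\{x\mapsto A_ix+v_i+tv_i'\}_{i\in\I}$, $t\in[0,1]$, and their attractors $K_t$ have the following properties.
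\begin{enumerate}
\item Every $\Phi_t$ is strongly separated.
\item If $t$ is rational or a Liouville number, then $\dim_HK_t\le2+\epsilon_0$.
\item For Lebesgue almost every $t$, one has $\dim_HK_t\ge2+2\epsilon_0$.
\end{enumerate}
In particular, \eqref{lsc} fails at $\Phi_t$ for almost every $t$.
\end{theorem}

Adding coordinates on which all the maps act by $x\mapsto x/2$ gives counterexamples for every $d\ge3$.

The function $t\mapsto\dim_HK_t$ has no point of continuity. By Baire's theorem, the Hausdorff dimension of self-affine sets is therefore not even a pointwise limit of continuous functions of the coefficients. Since Liouville numbers are residual, the parameters which are typical in category and those which are typical in measure give different dimensions.

\begin{remark}
In the construction of Section~\ref{ifs}, whether two words induce the same map on a given coordinate subspace does not depend on the irrational parameter $t$. Hence the Hausdorff dimension of a diagonal self-affine set is not determined by the linear parts and the exact overlaps of the coordinate projections. This contrasts with self-similar measures on the line, whose dimension is given by the random walk entropy and the Lyapunov exponent \cite{OAI}. See also \cite{Rap} for the exact overlaps conjecture in the diagonal setting.
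\end{remark}

\head{Repellers and horseshoes.} The dimension of conformal repellers \cite{Rue} and of surface horseshoes \cite{MM,PV} depends continuously on the map. Strong separation turns Theorem~\ref{thmmain} into a statement about non-conformal dynamics.

\begin{corollary}\label{cordyn}
There is a family $(T_t)_{t\in[0,1]}$ of real analytic maps from an open subset of $\R^3$ to $\R^3$, affine in $t$, with expanding repellers $\Lambda_t$ which are continuations of one another, such that $t\mapsto\dim_H\Lambda_t$ is nowhere continuous and is not lower semicontinuous at almost any $t$. The same holds for a family of horseshoes of diffeomorphisms between open subsets of $\R^4$.
\end{corollary}

\head{Size of the drop.} Our $\epsilon_0$ is very small. With more coordinates the drop can be made large, for all the usual dimensions at once and at explicit parameters.

\begin{theorem}\label{thmlarge}
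For each integer $n\ge2$ there exist $d$ and strongly separated diagonal IFSs $\Phi_t$ on $\R^d$, $t\in[0,1]$, with fixed linear parts and translations polynomial in $t$, whose attractors $K_t$ satisfy
\begin{enumerate}
\item $\overline{\dim}_BK_t\le2n+2$ if $t$ is rational;
\item $\dim_HK_t\ge n^2/5$ if $t$ is algebraic of degree $n$, and for almost every $t$.
\end{enumerate}
\end{theorem}

So \eqref{lsc} does not even hold up to a multiplicative constant independent of $d$, for any of the Hausdorff, packing, lower box and upper box dimensions. By Feng's theorem the dynamical dimension of these sets is at most $2n+2$ for every $t$, so it can be an arbitrarily small fraction of the Hausdorff dimension.

\head{The method.} In \cite{BB}, a point of $\Sigma$ is described by the frequencies of its digits in successive blocks, and the points with given frequencies are covered as economically as the corresponding inhomogeneous Bernoulli measure allows. The projections considered there overlap exactly or not at all. We allow one coordinate to have digits $a+tb$, as in \cite{Ban}, so that a block may carry more entropy than this coordinate has room for. For rational $t$ the excess is lost block by block. Localized frequencies then still govern the covering numbers, through a function $d_N$ of the scale. For almost every $t$ the excess reappears in later blocks which have room to spare. The dimension of an inhomogeneous Bernoulli measure is then bounded below through another function $d_N^*$, which involves a minimum over intermediate generations, as do the formulas of \cite{BB} for Mandelbrot measures.

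The difficulty is to separate these two functions. By Feng's theorem no invariant measure can do so. We need one non-stationary choice of frequencies which is good at all scales for $d_N^*$, together with a bound on $d_N$ valid for all choices. We use exponentially periodic frequencies, an idea of Das and Simmons \cite{DS}. The digits are designed so that the logarithmic average of $d_N$ is at most $2$ for every choice, by an inequality similar to the sub-action inequalities of ergodic optimization. We start from a design for which one periodic choice gives exactly $2$ at every scale. We then add a rapid alternation of overfull and underfull blocks, which preserves the inequality and raises $d_N^*$.

\begin{remark}
We do not decide \eqref{lsc} for non-diagonal planar systems. By Feng's theorem, a counterexample with fixed linear parts would need a planar self-affine set whose Hausdorff and dynamical dimensions differ.
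\end{remark}

Section~\ref{construction} defines $d_N$, $d_N^*$ and the systems $\Phi_t$, and states the two estimates on which Theorem~\ref{thmmain} rests (Proposition~\ref{key}). They are proved in Section~\ref{secprop}. Theorem~\ref{thmmain} and Corollary~\ref{cordyn} are deduced in Section~\ref{secmain}. Sections~\ref{seclarge} and~\ref{secplane}, which are independent of the others and have their own notation, prove Theorems~\ref{thmlarge} and~\ref{thmplane}.

\section{Construction of the three-dimensional family}\label{construction}

\subsection{Some preliminaries} We write $x^+=\max(x,0)$ and $x^-=\max(-x,0)$.

\head{A periodic pattern.} Let $\xi$ be the continuous $8$-periodic function with
$$
\xi(u)=u\ \text{ on }[0,2],\qquad\xi(u)=2\ \text{ on }[2,4],\qquad\xi(u)=4-u/2\ \text{ on }[4,8],
$$
and let $\xi'\in\{1,0,-1/2\}$ be its right derivative. Then $\varphi(u)=u+\xi(u)$ is an increasing homeomorphism of $\R$ with $\varphi(u+8)=\varphi(u)+8$. It maps the three intervals above onto $[0,4]$, $[4,6]$ and $[6,8]$. Define the $8$-periodic functions
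$$
F_2=\xi-\xi',\qquad F_3=-\xi+\frac{\xi'}{1+\xi'},\qquad D=F_2+F_3\circ\varphi^{-1},\qquad g=D^-.
$$
Their values are as follows.
$$
\begin{array}{c|cccc}
u\in&[0,2)&[2,4)&[4,6)&[6,8)\\\hline
F_2(u)&u-1&2&(9-u)/2&(9-u)/2\\
F_3(\varphi^{-1}(u))&(1-u)/2&(1-u)/2&-2&u-9\\
D(u)&(u-1)/2&(5-u)/2&(5-u)/2&(u-9)/2
\end{array}
$$
Thus $D(u+4)=-D(u)$, so $g(u+4)=D^+(u)$ and
\begin{equation}\label{balance}
F_3(\varphi^{-1}(u))+F_2(u)+g(u)-g(u+4)=0\qquad(u\in\R).
\end{equation}
In $[0,8)$ the function $g$ is positive exactly on $[0,1)\cup(5,8)$. Hence
\begin{equation}\label{suppg}
0\le g\le3/2,\qquad\text{and}\qquad g(u)>0\ \Longrightarrow\ \xi(u)<3/2.
\end{equation}

\head{A rapid alternation.} Set $\beta=e^4$, $\gamma=1/100$ and $\kappa=1/300$. Fix an integer $M$ such that $\delta=1/(32M)$ satisfies $\delta\le\kappa e^{-8}/128$, and set
$$
\eta=\gamma\delta^2,\qquad\epsilon_0=\eta\kappa e^{-8}/128.
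$$
Cut $[7/4,2)$ into $4M$ consecutive intervals of length $2\delta$, closed on the left and open on the right. Let $\theta$ be the $8$-periodic function which takes the values $1,0,-1,0,1,0,-1,0,\ldots$ on these intervals and vanishes on the rest of $[0,8)$. Note that $\xi(u)=u$ and $g(u)=0$ on $[7/4,2)$. For all $c\in\R$ and $r>0$ one has
\begin{equation}\label{theta}
\Big|\int_0^r\theta(\log x-c)\dd x\Big|\le2\delta r,\qquad\int_0^r\theta^+(\log x-c)\dd x\ge\frac{e^{-8}}{16}\,r.
\end{equation}
To see this, put $x=e^u$. The first inequality follows by integrating by parts, since $\theta$ has a primitive with values in $[0,2\delta]$. For the second one, restrict $u$ to $[\log r-8,\log r]$ and use $\int_0^8\theta^+=1/16$.

\head{Exponents and entropies.} Define the $8$-periodic map $V=(\rho,h_1,h_2,h_3):\R\to\R^4$ by
\begin{equation}\label{V}
\begin{aligned}
\rho&=(1+\xi')e^{12+\xi},&h_2&=\beta\big(\tfrac12+\gamma(F_2+g)-\eta\theta+\kappa\eta\theta^+\big),\\
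h_1&=1-\gamma g+\eta\theta,\qquad&h_3&=\rho\big(\tfrac12+\gamma F_3\big).
\end{aligned}
\end{equation}
One has $e^{12}/2\le\rho\le2e^{14}$ and $0.9\le h_1\le1.1$, while $h_2/\beta$ and $h_3/\rho$ lie in $[0.4,0.6]$. In particular
\begin{equation}\label{room}
1<\beta<\rho,\qquad h_1+h_2\le0.7\beta,\qquad h_1+h_2+h_3\le0.7\rho .
\end{equation}
In suitable units, $1,\beta,\rho$ will be the Lyapunov exponents of a letter, and $h_1,h_2,h_3$ the entropies it brings to the three coordinates.

\subsection{Main estimates}

\begin{definition}\label{defd}
A \textit{profile} is a measurable map $\bV:s>0\mapsto(\rho_s,h_{1,s},h_{2,s},h_{3,s})$ with values in the convex hull of $V(\R)$. Given a profile, set $\chi(s)=\int_0^s\rho_r\dd r$ and $\tau=\chi^{-1}$, so that $\tau(N)\le N/\beta$. For real $N>0$ define
\begin{align*}
d_N(\bV)&=\frac1N\Big(\int_0^{\tau(N)}h_{3,s}\dd s+\int_0^{N/\beta}(h_{1,s}+h_{2,s})\dd s+\int_{N/\beta}^N\min(1,h_{1,s})\dd s\Big),\\
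d^*_N(\bV)&=\frac1N\Big(\int_0^{\tau(N)}h_{3,s}\dd s+\int_0^{N/\beta}h_{2,s}\dd s+\min_{0\le k\le N}\Big(N-k+\int_0^kh_{1,s}\dd s\Big)\Big).
\end{align*}
\end{definition}

\begin{proposition}\label{key}
\begin{enumerate}
\item There is $C_0>0$ such that for every profile $\bV$ and all $0<N_0<N_1$,
$$
\int_{N_0}^{N_1}\big(d_N(\bV)-2\big)\frac{\mathrm dN}N\le C_0.
$$
\item There is an integer $Q\ge1$ such that the profile $\bV^Q:s\mapsto V(\lfloor Q\log s\rfloor/Q)$ satisfies $d_N^*(\bV^Q)\ge2+3\epsilon_0$ for all $N>0$.
\end{enumerate}
\end{proposition}

\subsection{The iterated function systems}\label{ifs} Fix $Q$ as in Proposition~\ref{key}(2) and let $\J=Q^{-1}\Z\cap[0,8)$. The elements of $\J$ are called \textit{types}. Fix an integer $m$ with
\begin{equation}\label{m}
m^{\epsilon_0}\ge\max\big(48,(\#\J)^2\big).
\end{equation}
For $x\ge1$ write $[x]=\{0,\ldots,\lfloor x\rfloor-1\}$. To $j\in\J$ we attach the digit sets
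$$
\mathcal A_j=\big[m^{\min(1,h_1(j))}/3\big],\quad\mathcal B_j=\big[m^{(h_1(j)-1)^+}\big],\quad\mathcal Y_j=\big[m^{h_2(j)}\big],\quad\mathcal Z_j=\big[m^{h_3(j)}\big].
$$
The first two are contained in $[0,m/3]$, and
\begin{equation}\label{card}
\frac1{12}\le\frac{\#\mathcal A_j\cdot\#\mathcal B_j}{m^{h_1(j)}}\le1,\qquad\frac12\le\frac{\#\mathcal Y_j}{m^{h_2(j)}}\le1,\qquad\frac12\le\frac{\#\mathcal Z_j}{m^{h_3(j)}}\le1.
\end{equation}
The alphabet $\I$ consists of the $i=(j,a,b,y,z)$ with $j\in\J$ and $(a,b,y,z)\in\mathcal A_j\times\mathcal B_j\times\mathcal Y_j\times\mathcal Z_j$.

Choose pairwise disjoint intervals $w_{j,a,b,y}+[0,m^{-\beta}]$ in $[0,1]$, one for each $(j,a,b,y)$. Choose also pairwise disjoint intervals $w'_i+[0,m^{-\rho(j)}]$ in $[0,1]$, one for each $i\in\I$. Both choices are possible, because by \eqref{room} and \eqref{card} the total length is at most $(\#\J)m^{-0.3\beta}<1$ in each case. For $t\in[0,1]$ let $\Phi_t=\{f_i^t\}_{i\in\I}$, where
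$$
f^t_i(x_1,x_2,x_3)=\Big(\frac{x_1+a+tb}m,\ m^{-\beta}x_2+w_{j,a,b,y},\ m^{-\rho(j)}x_3+w'_i\Big).
$$
These systems have the form required in Theorem~\ref{thmmain}. The sets $f_i^t([0,1]^3)$ lie in $[0,1]^3$ and have disjoint projections on the third axis, which proves item (1).

We denote the coding map by $\pi_t$, and the $n$-th letter of $\bi\in\Sigma$ by $(j_n,a_n,b_n,y_n,z_n)$. The first coordinate of $\pi_t(\bi)$ is $\sum_{n\ge1}(a_n+tb_n)m^{-n}$. Distances are measured in the supremum norm.

\section{Proof of Proposition~\ref{key}}\label{secprop}

\subsection{Proof of (1)} We will bound the integrand by a derivative. The next lemma does this for the points of $V(\R)$. It is important that $\omega$ depends on $\zeta$ only, and not on $u$.

\begin{lemma}\label{subaction}
There is a function $\omega:\R\to\{1-\kappa,1\}$ such that for all $\zeta\in\R$ and $u\in\R$, writing $V(u)=(\rho,h_1,h_2,h_3)$,
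\begin{equation}\label{sub}
e^{-12-\zeta}h_3+\frac{h_2}\beta+1+\omega(\zeta)(h_1-1)\le2+\big(e^{-12-\zeta}\rho-1\big)\big(\tfrac12-\gamma\zeta\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $U=\{u\in[7/4,2):\theta(u)=1\}$. Set $\omega(\zeta)=1-\kappa$ if $\mathrm{dist}(\zeta,U)<\delta$, and $\omega(\zeta)=1$ otherwise. Fix $\zeta$ and $u$, and put $x=\xi(u)-\zeta$ and $\lambda=e^{-12-\zeta}\rho=(1+\xi')e^x$. By \eqref{V}, the left-hand side of \eqref{sub} equals
$$
2+\frac{\lambda-1}2+\gamma(\lambda F_3+F_2)+E,\qquad\text{where }E=(1-\omega(\zeta))(\gamma g-\eta\theta)+\kappa\eta\theta^+.
$$
Moreover $\lambda F_3+F_2=-(\lambda-1)\xi+\xi'(e^x-1)=-(\lambda-1)\zeta-S$, where
$$
S=(\lambda-1)x-\xi'(e^x-1)=(e^x-1-x)+(1+\xi')(xe^x-e^x+1).
$$
So \eqref{sub} is equivalent to $E\le\gamma S$. Since $xe^x-e^x+1\ge0$, we have
$$
S\ge e^x-1-x\ge\min(x^2,1)/3.
$$

Suppose that $\omega(\zeta)=1$. Then $E=\kappa\eta\theta^+$. If $E\ne0$, then $\xi(u)\in U$, so $|x|\ge\delta$ and $E=\kappa\gamma\delta^2\le\gamma S$.

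Suppose that $\omega(\zeta)=1-\kappa$. Then $E=\kappa(\gamma g+\eta\theta^-)$, and at most one of $g(u)$ and $\theta^-(u)$ is non-zero. If $\theta(u)=-1$, then $\mathrm{dist}(\xi(u),U)\ge2\delta$, so $|x|\ge\delta$ and again $E=\kappa\gamma\delta^2\le\gamma S$. If $g(u)>0$, then $\xi(u)<3/2$ by \eqref{suppg}, while $\zeta>7/4-\delta$. Hence $|x|\ge1/8$ and $E\le\gamma/200\le\gamma/192\le\gamma S$.
\end{proof}

\begin{lemma}\label{parts}
Let $B\ge1$, let $h:(0,\infty)\to[0,B]$ be measurable, and let $X$ be a Lipschitz function on $[0,\infty)$ with $X(0)=0$ and $1\le X'\le B$ almost everywhere. For all $0<N_0<N_1$,
$$
\int_{N_0}^{N_1}\Big(\int_0^{X^{-1}(N)}h(s)\dd s\Big)\frac{\mathrm dN}{N^2}=\int_{N_0}^{N_1}\frac{h(s)}{X(s)}\dd s+O(1),
$$
where the implicit constant depends only on $B$.
\end{lemma}

\begin{proof}
The inner integral is at most $BN$. An integration by parts thus shows that the left-hand side equals $\int_{X^{-1}(N_0)}^{X^{-1}(N_1)}h/X+O(1)$. It remains to note that $h(s)/X(s)\le B/s$ and $N/B\le X^{-1}(N)\le N$.
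\end{proof}

Now fix a profile $\bV$. We can write
$$
Nd_N(\bV)=\int_0^{\tau(N)}h_{3,s}\dd s+\int_0^{N/\beta}\big(h_{2,s}+(h_{1,s}-1)^+\big)\dd s+\int_0^N\min(1,h_{1,s})\dd s.
$$
Lemma~\ref{parts}, applied with $X(s)$ equal to $\chi(s)$, $\beta s$ and $s$, gives
$$
\int_{N_0}^{N_1}d_N(\bV)\frac{\mathrm dN}N=\int_{N_0}^{N_1}L(s)\frac{\mathrm ds}s+O(1),
$$
with an absolute implicit constant, where
$$
L(s)=\frac{s\,h_{3,s}}{\chi(s)}+\frac{h_{2,s}}\beta+\min(1,h_{1,s})+\frac{(h_{1,s}-1)^+}\beta.
$$
Define $\zeta(s)$ by $\chi(s)=se^{12+\zeta(s)}$. The function $\zeta$ is locally Lipschitz, $|\zeta|\le3$, and $s\zeta'(s)=e^{-12-\zeta(s)}\rho_s-1$ almost everywhere.

For all $h\in\R$ and $\omega\in[1/\beta,1]$ one has $\min(1,h)+(h-1)^+/\beta\le1+\omega(h-1)$. Also, for fixed $\zeta$ both sides of \eqref{sub} are affine in $(\rho,h_1,h_2,h_3)$, so \eqref{sub} holds on the convex hull of $V(\R)$. Using it with $\zeta=\zeta(s)$, we get for almost every $s$
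$$
L(s)\le2+s\zeta'(s)\big(\tfrac12-\gamma\zeta(s)\big)=2+\frac s2\,\frac{\mathrm d}{\mathrm ds}\big(\zeta(s)-\gamma\zeta(s)^2\big).
$$
As $\zeta$ is bounded, $\int_{N_0}^{N_1}(L(s)-2)\frac{\mathrm ds}s$ is bounded above by an absolute constant. This proves (1).

\subsection{Proof of (2)} Consider first the profile $\bV:s\mapsto V(\log s)$. For it, $\chi(s)=e^{12+\varphi(\log s)}$. Use the changes of variables $x=\chi(s)$ and $x=\beta s$, and the $8$-periodicity of $F_3\circ\varphi^{-1}$. They give
\begin{align*}
\int_0^{\tau(N)}h_{3,s}\dd s&=\frac N2+\gamma\int_0^NF_3\big(\varphi^{-1}(\log x-4)\big)\dd x,\\
\int_0^{N/\beta}h_{2,s}\dd s&=\frac N2+\int_0^N\big(\gamma F_2+\gamma g-\eta\theta+\kappa\eta\theta^+\big)(\log x-4)\dd x.
\end{align*}
For $0\le k\le N$, the inequality $g\ge0$ and \eqref{theta} give
$$
N-k+\int_0^kh_{1,s}\dd s\ge N-\gamma\int_0^Ng(\log x)\dd x-2\delta\eta N.
$$
Add these three relations. The terms containing $F_2$, $F_3$ and $g$ cancel, by \eqref{balance} with $u=\log x-4$. Using \eqref{theta} again, we obtain
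$$
d_N^*(\bV)\ge2+\eta\Big(\frac{\kappa e^{-8}}{16}-4\delta\Big)\ge2+4\epsilon_0\qquad(N>0).
$$

The map $V$ is periodic, and uniformly continuous on each interval $[\frac k{16M},\frac{k+1}{16M})$, $k\in\Z$. Hence $\bV^Q$ converges uniformly to $\bV$ as $Q\to+\infty$ along the multiples of $16M$. If two profiles differ by at most $\epsilon$ everywhere, their functions $\tau$ differ by at most $\epsilon N$ at $N$, so their values of $d_N^*$ differ by $O(\epsilon)$, uniformly in $N$. Thus (2) holds for a large multiple $Q$ of $16M$.

\section{Proofs of Theorem~\ref{thmmain} and Corollary~\ref{cordyn}}\label{secmain}

\subsection{Upper bound for rational and Liouville parameters} Let $t\in[0,1]$ be rational or a Liouville number. For every $\mu>0$ there are then arbitrarily large integers $q$ for which some $t'\in q^{-1}\Z\cap[0,1]$ satisfies $|t-t'|\le q^{-\mu}$.

Fix $\epsilon\in(0,1)$. For $q\ge m$ set
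$$
\ell=\lceil\epsilon^{-1}\log_mq\rceil,\qquad N_0=\ell/\epsilon,\qquad N_1=e^{C_0/\epsilon}N_0.
$$
The ratio $(N_1+1)/\log_mq$ is bounded in terms of $\epsilon$. So we can choose $q$ arbitrarily large, together with $t'\in q^{-1}\Z\cap[0,1]$, such that
\begin{equation}\label{approx}
|t-t'|\le m^{-N_1-1}.
\end{equation}
Below, $C_1,C_2,C_3$ denote absolute constants.

\head{Localized frequencies.} For $\bi\in\Sigma$, $k\ge0$ and $j\in\J$, let $p_j(\bi,k)$ be the frequency of $j$ among $j_{k\ell+1},\ldots,j_{(k+1)\ell}$. Let $\bV^{\bi}$ be the profile equal to $\sum_{j}p_j(\bi,k)V(j)$ on $(k\ell,(k+1)\ell]$. Its integral over this block is $\sum_{k\ell<n\le(k+1)\ell}V(j_n)$.

By Proposition~\ref{key}(1), there is a real number $N'\in[N_0,N_1]$ with $d_{N'}(\bV^{\bi})\le2+\epsilon$. The function $N\mapsto Nd_N(\bV^{\bi})$ is Lipschitz with an absolute constant, and $1/N_0\le\epsilon$. Hence every $\bi\in\Sigma$ satisfies
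\begin{equation}\label{goodscale}
d_N(\bV^{\bi})\le2+C_1\epsilon
\end{equation}
for some \textit{integer} $N\in[N_0,N_1+1]$.

\head{The covering at one scale.} Fix an integer $N\in[N_0,N_1+1]$. Let $n_3\le n_2\le n_1$ be the least multiples of $\ell$ which are at least $\tau(N)$, $N/\beta$ and $N$ respectively, where $\tau$ is associated with $\bV^{\bi}$. Then $n_1\le2N$, and both $n_3$ and $d_N(\bV^{\bi})$ depend only on the word $j_1\cdots j_{n_1}$. Fix such a word for which \eqref{goodscale} holds. We sort the sequences whose types begin with this word according to the following data:
\begin{itemize}
\item[(i)] the digits $z_n$ for $n\le n_3$;
\item[(ii)] the digits $a_n,b_n,y_n$ for $n\le n_2$;
\item[(iii)] the numbers $S_k=\sum_{r=1}^\ell(a_{k\ell+r}+t'b_{k\ell+r})m^{-r}$ for $n_2\le k\ell<n_1$.
\end{itemize}
Consider two sequences with the same data. The third coordinates of their images under $\pi_t$ differ by at most $m^{-\chi(n_3)}\le m^{-N}$, and the second ones by at most $m^{-\beta n_2}\le m^{-N}$. The first ones differ by at most $m^{-n_1}+2|t-t'|\le3m^{-N}$, by \eqref{approx}. So each class has an image of diameter at most $3m^{-N}$.

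Next we count the classes. The number $S_k$ is a multiple of $q^{-1}m^{-\ell}$ in $[0,1)$, so it takes at most $qm^\ell$ values. By \eqref{card} it also takes at most $m^{\ell h_{1,s}}$ values, where $s$ is any point of $(k\ell,(k+1)\ell]$. Thus it takes at most $qm^{\ell\min(1,h_{1,s})}$ values. Using \eqref{card} for (i) and (ii) as well, we see that the logarithm in base $m$ of the number of classes is at most
$$
\int_0^{n_3}h_{3,s}\dd s+\int_0^{n_2}(h_{1,s}+h_{2,s})\dd s+\int_{n_2}^{n_1}\min(1,h_{1,s})\dd s+\frac{n_1}\ell\log_mq .
$$
Since $\log_mq\le\epsilon\ell$ and $\ell\le\epsilon N$, this is at most $Nd_N(\bV^{\bi})+C_2\ell+2\epsilon N\le(2+C_3\epsilon)N$.

\head{Conclusion.} By \eqref{m} there are at most $(\#\J)^{2N}\le m^{\epsilon_0N}$ words $j_1\cdots j_{n_1}$. So $K_t$ is covered by a family which consists, for each integer $N\in[N_0,N_1+1]$, of at most $m^{(2+\epsilon_0+C_3\epsilon)N}$ sets of diameter at most $3m^{-N}$. Let $\sigma>2+\epsilon_0+C_3\epsilon$. The sum of the $\sigma$-th powers of the diameters is bounded by the tail, from $N_0$ on, of a convergent geometric series. It tends to $0$ as $q\to+\infty$. Hence $\dim_HK_t\le2+\epsilon_0+C_3\epsilon$, and letting $\epsilon\to0$ gives Theorem~\ref{thmmain}(2).

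\subsection{Lower bound for almost every parameter} We use Kaufman's potential theoretic argument for projections (see \cite{FalBook}). Here the implicit constants may depend on the construction of Section~\ref{ifs}, but not on $t$ or $N$.

For $n\ge1$ let $j_n\in\J$ be $\lfloor Q\log n\rfloor/Q$ reduced modulo $8$. Let $\nu$ be the inhomogeneous Bernoulli measure on $\Sigma$ whose $n$-th marginal is uniform on the letters of type $j_n$. Under $\nu$ all the digits $a_n,b_n,y_n,z_n$, $n\ge1$, are independent. In this subsection $\tau$ and $h_{1,s},h_{2,s},h_{3,s}$ refer to the profile $\bV^Q$. This profile is bounded and piecewise constant, with $O(\log N)$ jumps in $[1,N]$. Hence for $N\ge2$ and $0\le r\le N$,
\begin{equation}\label{sumint}
\sum_{1\le n\le r}V(j_n)=\int_0^r\bV^Q(s)\dd s+O(\log N).
\end{equation}

Fix an integer $N\ge2$, and let $\bi,\bi'$ be independent with law $\nu$. We estimate
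$$
I_N=\int_0^1\nu\otimes\nu\big(\|\pi_t(\bi)-\pi_t(\bi')\|\le m^{-N}\big)\dd t.
$$

\head{The separated coordinates.} Let $G>0$ be the smallest gap in the two families of intervals chosen in Section~\ref{ifs}. If $y_n\ne y_n'$, the second coordinates of $\pi_t(\bi)$ and $\pi_t(\bi')$ differ by at least $Gm^{-\beta(n-1)}$. If $z_n\ne z_n'$, the third ones differ by at least $Gm^{-\rho(j_1)-\cdots-\rho(j_{n-1})}$. By \eqref{sumint} there is thus a constant $C$ such that, for any $t$, the inequality $\|\pi_t(\bi)-\pi_t(\bi')\|\le m^{-N}$ implies the event
$$
\mathcal E_N=\big\{y_n=y_n'\text{ for }n\le N/\beta-C,\ \ z_n=z_n'\text{ for }n\le\tau(N)-C\log N\big\}.
$$
By \eqref{card} and \eqref{sumint},
\begin{equation}\label{E1}
\nu\otimes\nu(\mathcal E_N)\le4^Nm^{-\int_0^{\tau(N)}h_{3,s}\dd s-\int_0^{N/\beta}h_{2,s}\dd s+O(\log N)}.
\end{equation}

\head{The overlapping coordinate.} Let $R$ be the largest integer in $[0,N]$ such that $(a_n,b_n)=(a'_n,b'_n)$ for all $n\le R$. It is independent of $\mathcal E_N$, and for $0\le k\le N$,
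\begin{equation}\label{E2}
\nu\otimes\nu(R=k)\le12^Nm^{-\int_0^kh_{1,s}\dd s+O(\log N)}.
\end{equation}
The first coordinate of $\pi_t(\bi)-\pi_t(\bi')$ is $X+tY$, where $X=\sum_n(a_n-a_n')m^{-n}$ and $Y=\sum_n(b_n-b'_n)m^{-n}$. We claim that
\begin{equation}\label{E3}
\mathrm{Leb}\{t\in[0,1]:|X+tY|\le m^{-N}\}\le8m^{R+1-N}.
\end{equation}
This is trivial if $R=N$. If $R<N$, then $\max(|X|,|Y|)\ge m^{-R-1}/2$, because the digits lie in $[0,m/3]$. If $|Y|\ge|X|/2$, then $|Y|\ge m^{-R-1}/4$ and \eqref{E3} follows. Otherwise $|X+tY|\ge|X|/2\ge m^{-R-1}/4$ on $[0,1]$, so either the set is empty or the right-hand side of \eqref{E3} exceeds $1$.

\head{Conclusion.} Apply Fubini's theorem, use \eqref{E1}, \eqref{E2} and \eqref{E3}, and sum over the $N+1$ values of $R$. With Proposition~\ref{key}(2) and \eqref{m}, this gives
$$
I_N\le48^Nm^{-Nd_N^*(\bV^Q)+O(\log N)}\le m^{-(2+2\epsilon_0)N+O(\log N)}.
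$$
So $\sum_Nm^{\sigma N}I_N<+\infty$ for $0<\sigma<2+2\epsilon_0$. The $\sigma$-energy of $(\pi_t)_*\nu$ is then integrable in $t$, hence finite for almost every $t$. Therefore $\dim_HK_t\ge2+2\epsilon_0$ for almost every $t$, which completes the proof of Theorem~\ref{thmmain}.

\subsection{Proof of Corollary~\ref{cordyn}} Enlarge the intervals $w_i'+[0,m^{-\rho(j)}]$ to pairwise disjoint open intervals $O_i$, and set $T_t=(f_i^t)^{-1}$ on $\R^2\times O_i$. The map $T_t$ is real analytic, expanding, and affine in $t$. Also $T_t^{-1}(K_t)=K_t$, and $\pi_t$, which is continuous in $t$, conjugates the full shift to $T_t|_{K_t}$. So $\Lambda_t=K_t$ has the required properties.

Next choose pairwise disjoint closed intervals $W_i\subset(0,1)$, $i\in\I$, of equal length, and increasing affine maps $\psi_i$ with $\psi_i(W_i)=[0,1]$. On $[0,1]^3\times W_i$ consider the map $(x,x_4)\mapsto(f_i^t(x),\psi_i(x_4))$. The images lie in disjoint closed slabs which do not depend on $t$. These formulas therefore define a diffeomorphism from a small fixed neighbourhood of $\bigcup_i[0,1]^3\times W_i$ onto its image. Its maximal invariant set is the horseshoe $K_t\times K'$, where $K'$ is the attractor of $\{\psi_i^{-1}\}_{i\in\I}$. The Hausdorff and box dimensions of the self-similar set $K'$ coincide, so $\dim_H(K_t\times K')=\dim_HK_t+\dim_HK'$ (see \cite{FalBook}). The conclusion follows from Theorem~\ref{thmmain}.

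\section{Proof of Theorem~\ref{thmlarge}}\label{seclarge}

\subsection{The construction} Fix $n\ge2$ and set $\lambda=1+1/n$. Choose an odd integer $m\ge3$ so large that
$$
A=(mn+1)(mn^2+n)\quad\text{satisfies}\quad A^n\le\lambda^{m/2}.
$$
In particular $\lambda^{m-1}\ge4$. The types are now the elements of $\Z/m\Z$. We say that $j$ \textit{dominates} $j'$ if $j-j'\in\{1,\ldots,(m-1)/2\}$. Of two distinct types, exactly one dominates the other.

A letter is a tuple $(j,P_1,\ldots,P_n)$, where $j$ is a type and each $P_l$ is a polynomial of degree less than $n$ with coefficients in $\{0,\ldots,m-1\}$. There are $m^{n^2}$ letters of each type. We take $d=mn+1$, and index the first $mn$ coordinates by the pairs $(j',l)$ with $j'\in\Z/m\Z$ and $1\le l\le n$. The map of the letter $(j,P_1,\ldots,P_n)$ acts on the coordinate $(j',l)$ by
$$
x\mapsto\begin{cases}(x+P_l(t))/m&\text{if }j=j',\\ m^{-A^l}x&\text{if $j$ dominates }j',\\ x/m&\text{otherwise.}\end{cases}
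$$
On the last coordinate the letters act by fixed similarities which send $[0,1]$ to pairwise disjoint subintervals of $[0,1]$. This ensures strong separation.

Write $(j_r,P_{r,1},\ldots,P_{r,n})$ for the $r$-th letter of $\bi\in\Sigma$, and set
$$
\chi_{j,l}(s)=s+(A^l-1)\,\#\{r\le s:\ j_r\text{ dominates }j\}\qquad(s=0,1,\ldots).
$$
The coordinate $(j,l)$ of $\pi_t(\bi)$ equals
\begin{equation}\label{coord}
\sum_{r:\ j_r=j}P_{r,l}(t)\,m^{-\chi_{j,l}(r)}.
\end{equation}
Here $0\le P_{r,l}(t)\le n(m-1)$ and the exponents are distinct integers. So for any integer $N$, the terms with $\chi_{j,l}(r)>N$ add up to at most $nm^{-N}$.

\subsection{Rational parameters} Let $t\in q^{-1}\Z\cap[0,1]$. Fix an integer $N$ and the word $j_1\cdots j_N$. Say that $(j,l)$ is \textit{active} at time $r$ if $\chi_{j,l}(r)\le N$; this forces $r\le N$. If $(j,l)$ is active at time $r$, then so is $(j,l')$ at time $r'$ whenever $l'\le l$ and $r'\le r$. We can thus cut $\{1,\ldots,N\}$ into at most $mn+1$ intervals on each of which the set of active coordinates is constant.

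Fix such an interval $J=(s,s']$. For each active coordinate, consider the part of the sum \eqref{coord} indexed by $r\in J$. We count the possible values of these partial sums. Let $\mathcal S$ be the set of types $j$ such that $(j,1)$ is active on $J$.

If $j\in\mathcal S$ dominates some element of $\mathcal S$, then $j$ occurs at most $N/A$ times in $J$. The partial sums attached to all such types together take at most $m^{mn^2N/A}$ values.

At most one $j\in\mathcal S$ dominates no element of $\mathcal S$. If it exists, let $l^*$ be the largest index such that $(j,l^*)$ is active on $J$. The partial sum for $(j,l^*)$ takes at most $m^{n\#J}$ values. Let $l<l^*$. Since $(j,l+1)$ is active, at most $N/A^{l+1}$ letters in $J$ have a type which dominates $j$. Hence $\chi_{j,l}(s')-\chi_{j,l}(s)\le\#J+N/A$. The partial sum for $(j,l)$ is a multiple of $q^{1-n}m^{-\chi_{j,l}(s')}$ and lies in $[0,nm^{-\chi_{j,l}(s)}]$. So it takes at most $2nq^{n-1}m^{\#J+N/A}$ values.

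Altogether $J$ contributes at most $(2nq^{n-1})^nm^{(2n-1)\#J+(mn^2+n)N/A}$ possibilities. By the choice of $A$, the product over all the intervals is $O(m^{2nN})$, with a constant independent of $N$. These data determine the first $mn$ coordinates up to $nm^{-N}$. There are $m^N$ words $j_1\cdots j_N$, and the last coordinate is covered by $m^N$ intervals of length $m^{-N}$. Hence $\overline{\dim}_BK_t\le2n+2$.

\subsection{Diophantine parameters} For $P\in\Z[X]$ let $H(P)$ be the largest absolute value of its coefficients. Suppose that for some $c>0$,
\begin{equation}\label{dioph}
|P(t)|\ge cH(P)^{-n}\quad\text{for all non-zero }P\in\Z[X]\text{ of degree less than }n.
\end{equation}
This holds if $t$ is algebraic of degree $n$, even with exponent $n-1$, by Liouville's inequality. It holds for almost every $t$, with any exponent larger than $n-1$, by Sprind\v zuk's theorem \cite{Spr}.

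Set $L_{-1}=0$ and $L_k=\lfloor\lambda^k\rfloor$ for $k\ge0$. Let $\nu$ be the inhomogeneous Bernoulli measure whose marginals in the block $(L_{k-1},L_k]$ are uniform on the letters of type $k\bmod m$. Take two sequences in the support of $\nu$ which first differ in the block $(L_{k-1},L_k]$, say in their $l$-th polynomials. Put $j=k\bmod m$ and $\chi=\chi_{j,l}$.

The earlier blocks whose type dominates $j$ have index at most $k-(m+1)/2$. Therefore
$$
\chi(L_k)\le\lambda^k+A^n\lambda^{k-m/2}\le2\lambda^k.
$$
The $k$-th block contributes $m^{-\chi(L_k)}P(t)$ to the difference of the two sums \eqref{coord}, where
$$
P=\sum_{L_{k-1}<r\le L_k}(P_{r,l}-P'_{r,l})\,m^{L_k-r}.
$$
By uniqueness of expansions in base $m$, one has $P\ne0$. Also $H(P)\le m^{L_k-L_{k-1}}\le m^{1+\lambda^k/n}$, so $|P(t)|\ge cm^{-n-\lambda^k}$ by \eqref{dioph}. The next letters of type $j$ come after time $L_{k+m-1}\ge L_k+2\lambda^k$, so they change the difference by at most $nm^{-\chi(L_k)-2\lambda^k}$.

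It follows that for large $k$ the two coded points are at distance at least $c'm^{-3\lambda^k}$, where $c'>0$ is a constant. By strong separation, this holds for all $k$ after decreasing $c'$. So a set of diameter less than $c'm^{-3\lambda^k}$ has $(\pi_t)_*\nu$-measure at most $m^{-n^2L_k}$. The mass distribution principle gives $\dim_HK_t\ge n^2/(3\lambda)\ge n^2/5$.

\section{Proof of Theorem~\ref{thmplane}}\label{secplane}

Let $\Phi=\{f_i\}_{i\in\I}$ be a diagonal IFS on $\R^2$, and let $s_0=\liminf_{\Psi\to\Phi}\dim_HK_\Psi$, where $\Psi$ is diagonal. We must show that $\dim_HK_\Phi\le s_0$. The weights and the telescoping argument below are adapted from McMullen \cite{McM}.

After a conjugation by a homothety, we may assume that $f_i([0,1]^2)\subset(0,1)^2$ for all $i$. This remains true near $\Phi$. For a word $w=i_1\cdots i_k$ put $f_w=f_{i_1}\circ\cdots\circ f_{i_k}$. Let $a=a(w)$ and $b=b(w)$ be the integers such that $f_w([0,1]^2)$ has width in $(2^{-a-1},2^{-a}]$ and height in $(2^{-b-1},2^{-b}]$. For long words both are comparable to $k$. There is also a constant $L$ such that appending a letter increases each of them by an amount in $[0,L]$.

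Let $\mathcal R(a,b)$ be the set of half-open dyadic rectangles of width $2^{-a}$ and height $2^{-b}$ which meet $f_w([0,1]^2)$ for some $w$ with $(a(w),b(w))=(a,b)$. For a dyadic interval $I\subset[0,1)$ of length $2^{-a}$, let $n_{a,b}(I)\le2^b$ be the number of these rectangles with base $I$.

\begin{lemma}\label{weights}
If $2\le a\le b$, then $\sum_In_{a,b}(I)^{a/b}\le(b+1)2^{as_0+11}$.
\end{lemma}

\begin{proof}
Suppose that $M\ge1$ intervals $I$ satisfy $n_{a,b}(I)\ge n$, for some integer $n\ge1$. Choose $n$ rectangles of $\mathcal R(a,b)$ above each of them. For each chosen rectangle $R$, pick a word $w(R)$ as in the definition of $\mathcal R(a,b)$. Let $\Psi=\{g_i\}_{i\in\I}$ be diagonal and close enough to $\Phi$. Then each $g_{w(R)}([0,1]^2)$ has width at least $2^{-a-2}$ and height at least $2^{-b-2}$, and lies in the concentric dilate $5R$.

Let $R_1,R_2,\ldots$ be independent and uniform among the $Mn$ chosen rectangles. Put $G_k=g_{w(R_1)}\circ\cdots\circ g_{w(R_k)}$ and $Z=\lim_kG_k(0)\in K_\Psi$. Let $S$ be an axis-parallel square of side $2^{-N}$. The events $\mathcal E_k=\{G_k([0,1]^2)\cap S\ne\emptyset\}$ decrease with $k$ and contain $\{Z\in S\}$. Also, $\mathcal E_k$ requires $5R_k$ to meet the rectangle $G_{k-1}^{-1}(S)$.

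If $k(a+2)\le N$, this rectangle has width at most $2^{-a}$. This leaves at most $7$ possible bases for $R_k$, so the conditional probability of $\mathcal E_k$ given $R_1,\ldots,R_{k-1}$ is at most $7/M$. If $k(b+2)\le N$, its height is moreover at most $2^{-b}$, and the conditional probability is at most $49/(Mn)$. Hence
$$
\mathbb P(Z\in S)\le(49/M)^{\lfloor N/(a+2)\rfloor}\,n^{-\lfloor N/(b+2)\rfloor}.
$$
The mass distribution principle now bounds $\dim_HK_\Psi$ from below for all diagonal $\Psi$ near $\Phi$, and gives
$$
s_0\ge\frac{\log_2M-6}{a+2}+\frac{\log_2n}{b+2}.
$$
Since $M\le2^a$, $n\le2^b$ and $a\le b$, it follows that $Mn^{a/b}\le2^{as_0+10}$. To conclude, group the intervals according to the integer $r\in[0,b]$ with $2^r\le n_{a,b}(I)<2^{r+1}$.
\end{proof}

Let $\Sigma_1$ be the set of those $\bi\in\Sigma$ which have infinitely many prefixes $w$ with $a(w)\le b(w)$. As the two coordinates play symmetric roles, it suffices to show that $\dim_H\pi(\Sigma_1)\le s_0$.

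Fix $\epsilon>0$ and $\bi\in\Sigma_1$. Let $w$ be a long prefix of $\bi$, and $(a,b)=(a(w),b(w))$. The point $\pi(\bi)$ lies in a unique rectangle of $\mathcal R(a,b)$. If $I$ is its base, set
$$
\phi(w)=b^{-1}\log_2n_{a,b}(I)\in[0,1].
$$

\noindent\textbf{Claim:} there are arbitrarily long prefixes $w,w'$ of $\bi$, with associated pairs $(a,b)$ and $(a',b')$, such that
\begin{equation}\label{pair}
a\le b,\qquad a\le a'\le b',\qquad|a'-b|\le L,\qquad\phi(w)\le\phi(w')+\epsilon .
\end{equation}

If $0\le b(w)-a(w)\le L$ for infinitely many prefixes, take $w'=w$. Otherwise $b(w)-a(w)>L$ for all long prefixes, because this difference is infinitely often non-negative and changes by at most $L$ at each step. Start from a long prefix $w_0$, and let $w_{k+1}$ be the shortest prefix with $a(w_{k+1})\ge b(w_k)$. The lengths of these words increase, and each pair $(w_k,w_{k+1})$ satisfies the first three conditions. As $\phi$ is bounded, the last condition holds for infinitely many $k$. This proves the claim.

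Now fix $(a,b,a',b')$ satisfying the first three conditions of \eqref{pair}. Consider the dyadic intervals $I'$ of length $2^{-a'}$ whose dyadic ancestor $I$ of length $2^{-a}$ satisfies
$$
n_{a,b}(I)\le2^{\epsilon b}\,n_{a',b'}(I')^{b/b'}.
$$
For each of them, take the sets $R\cap(I'\times\R)$, where $R\in\mathcal R(a,b)$ has base $I$. These sets have diameter $O(2^{-b})$, and they cover the points for which \eqref{pair} holds with this quadruple. Since $b\le a'+L$ and $n_{a',b'}(I')\le2^{b'}$, Lemma~\ref{weights} bounds their number by
$$
2^{\epsilon b+L}\sum_{I'}n_{a',b'}(I')^{a'/b'}=O\big(b'\,2^{(s_0+\epsilon)b}\big).
$$
Only quadruples with $b'=O(b)$ occur, and there are $O(b^2)$ of them for given $b$. We thus obtain, for each large $b$, a family of $O(b^32^{(s_0+\epsilon)b})$ sets of diameter $O(2^{-b})$. By the claim, each point of $\pi(\Sigma_1)$ is covered by infinitely many of these families. Hence $\dim_H\pi(\Sigma_1)\le s_0+\epsilon$, and the theorem follows.

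\section*{Appendix: glossary of notation for Sections~\ref{construction}--\ref{secmain}}

\begin{center}\footnotesize
\begin{tabular}{|ll|}\hline
$\xi,\varphi,F_2,F_3,g$&The periodic pattern, see \eqref{balance}\\
$\theta$, $\delta$, $\eta$&The alternation, half its step, and its amplitude\\
$\beta,\gamma,\kappa$&The constants $e^4$, $1/100$, $1/300$\\
$V=(\rho,h_1,h_2,h_3)$&Third exponent and entropies, see \eqref{V}\\
$\bV$, $\chi$, $\tau$, $d_N$, $d_N^*$&A profile and its associated functions (Definition~\ref{defd})\\
$\bV^Q$&Exponentially periodic profile of Proposition~\ref{key}(2)\\
$\bV^{\bi}$&Profile given by the localized frequencies of $\bi$\\
$\J$, $\I$, $m$&Types, letters, and base of the first coordinate\\
$\Phi_t$, $K_t$, $\pi_t$&The IFS, its attractor and its coding map\\\hline
\end{tabular}
\end{center}

\end{document}
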